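\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proof}{\noindent {\it {Proof. }}}
\newcommand{\prend}{ $\diamondsuit $\hfill \bigskip}

\newcommand\tr{\mathop{\rm tr}}
\newcommand\ran{\mathop{\rm ran}}
\newcommand\dist{\mathop{\rm dist}}
\newcommand\re{\mathop{\rm Re}}
\newcommand\nph{\varphi}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Logarithms of multidimensional Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every invertible Schur multiplier, in any number of
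variables, is the exponential of a Schur multiplier. The norm of the
logarithm can be bounded in terms of the norms of the multiplier and
of its inverse. More generally, we show that the \v{C}ech cohomology
of the maximal ideal space of the algebra
$L^\infty\otimes_{eh}\dots\otimes_{eh}L^\infty$ of Schur multipliers
vanishes in all positive degrees. These results are new already for
classical Schur multipliers. They correspond to Taylor's theorem on
measure algebras in the same way as the recently proved
Katavolos--Paulsen conjecture corresponds to Cohen's idempotent
theorem. The proof realises the characters of the algebra as operators
between ultrapowers of Hilbert spaces which preserve tensor products.
\end{abstract}

\section{Introduction}\label{intro}

The classical Schur multipliers are the infinite matrices which act
boundedly on $\cl B(\ell^2)$ by entrywise multiplication. By a theorem
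of Grothendieck \cite{Gro}, they are the matrices of inner products of
two bounded sequences in a Hilbert space. Peller \cite{peller} proved
the corresponding result over measure spaces, where Schur multipliers
are the symbols of bounded double operator integrals. Juschenko,
Todorov and Turowska \cite{jtt} introduced Schur multipliers of $n$
variables and showed that they are the functions
\begin{equation}\label{fact}
\nph(x_1,\dots,x_n)=a_n(x_n)a_{n-1}(x_{n-1})\cdots a_1(x_1),
\end{equation}
where the $a_i$ are bounded operator valued functions, $a_1$ being a
column and $a_n$ a row. Thus the Schur multipliers over measure spaces
$X_1,\dots,X_n$ form the extended Haagerup tensor product
$$\fS=L^\infty(X_1)\otimes_{eh}\dots\otimes_{eh}L^\infty(X_n).$$

The space $\fS$ is a commutative Banach algebra under pointwise
multiplication, and (\ref{fact}) says little about its structure as an
algebra. Its maximal ideal space $\Delta(\fS)$ is very large; the
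difficulty of finding the spectrum of algebras of this kind was
pointed out by Spronk \cite{spronk}. The Toeplitz multipliers
$(\hat\mu(i-j))_{i,j\in\bb Z}$ form an inverse closed subalgebra
isomorphic to the measure algebra $M(\bb T)$ \cite{bennett}, and hence
Schur multipliers exhibit the Wiener--Pitt phenomenon (see also
\cite{st}). For instance, Riesz products give a real valued multiplier
$\psi$ whose spectrum is the closed unit disc \cite{gm}. The
multiplier $e^{4\psi}$ then has positive entries and is invertible,
but its spectrum surrounds the origin. Functional calculus therefore
does not decide whether a multiplier with these two properties has a
square root.

For the measure algebra of a locally compact abelian group $G$, two
structure theorems hold in spite of such examples. Cohen's theorem
\cite{cohen}, extended to Fourier--Stieltjes algebras by Host
\cite{host}, describes the idempotents, that is, the cohomology of
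$\Delta(M(G))$ in degree zero. Taylor \cite{taylor,taylorbook}
computed the cohomology in all degrees. He deduced that an invertible
measure is the product of an exponential and finitely many invertible
elements of the algebras $\bb C\delta_0+L^1(G_\tau)$, where $\tau$
runs over the locally compact group topologies at least as fine as the
given one. Katavolos and Paulsen \cite{kp} asked whether the first of
these theorems has an analogue for Schur multipliers, where no
translation invariance is present. Their question was answered
recently by Beke, Goh, Hatami, Jaffe and Naylor \cite{bghjn}: every
idempotent Schur multiplier of two variables is a finite signed sum of
contractive idempotents.

In this paper we obtain the analogue of Taylor's theorem. We show
(Theorems \ref{th_coh} and \ref{th_meas}) that, for any number of
variables,
$$\check H^k(\Delta(\fS);\bb Z)=0\quad\mbox{ for all } k\geq 1.$$
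Consequently {\it every invertible Schur multiplier is the exponential
of a Schur multiplier}. Moreover, there is a constant $C(n,M)$,
independent of the underlying spaces, such that
$$\|\nph\|\leq M,\ \ \|1/\nph\|\leq M\quad\Longrightarrow\quad
\nph=e^{\psi}\ \mbox{ with }\ \|\psi\|\leq C(n,M)$$
(Theorem \ref{th_log}). In particular, the group of invertible
multipliers is connected and divisible, and
$\|\log|\nph|\,\|\leq C(n,M)$. For finite matrices these are estimates
which do not depend on the size of the matrix.

We take from Taylor the idea of deforming the spectrum along the
powers of positive characters until a critical point is reached. The
treatment of characters as Hilbert space operators goes back to
Walter's work on Fourier--Stieltjes algebras \cite{walter}. In those
settings both the product of characters and the description of the
critical points come from the group, and here they have to be obtained
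by other means. The results of \cite{bghjn} are not used.

In Section \ref{s_char} we associate with a character a family of
operators with values in ultrapowers of Hilbert spaces. A spectral
radius estimate, obtained by symmetrisation, shows that these
operators preserve tensor products (Proposition \ref{p_char}). In two
variables, characters can therefore be composed, and positive
characters have real powers. In Section \ref{s_crit} we prove that the
critical points are given by partitions of the underlying set (Theorem
\ref{th_crit}). The main steps are an estimate which is uniform over
all tensor ideals, and the selection of an extremal finite family of
vectors by means of a determinant. For more than two variables we only
have an action of a semigroup on the spectrum. In Section \ref{s_coh}
we use this action to reduce the number of variables by one. Section
\ref{s_inv} contains the passage to measure spaces and the
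applications to invertible multipliers, bimodule maps and Herz--Schur
multipliers.

\section{Preliminaries}\label{prel}

We first fix notation, and then state the facts from topology which
will be used in Section \ref{s_coh}.

Let $X_1,\dots,X_n$ be non-empty sets of arbitrary cardinality. We
write $\fM(X_1,\dots,X_n)$ for the set of all functions of the form
(\ref{fact}), where $a_i:X_i\to\cl B(H_{i-1},H_i)$ are bounded
functions, the $H_i$ are Hilbert spaces and $H_0=H_n=\bb C$. The norm
$\|\nph\|$ is the infimum of $\prod_i\|a_i\|_\infty$. This is the
extended Haagerup tensor product of the spaces $\ell^\infty(X_i)$
\cite{er}. It is a unital commutative Banach algebra, on which complex
conjugation is isometric. Restriction to a product of subsets does not
increase the norm.

A bounded function $\eta$ from a set $Y$ into a Hilbert space $H$ will
be called a {\it field}. If $\omega$ is an ultrafilter on $Y$, the
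ultrapower $H_\omega$ is the Hilbert space of all such fields, with
the inner product $\lim_\omega\ip{\eta(y)}{\zeta(y)}$, modulo the
fields of norm zero. We use the same letter for a field and its class,
and $\|\eta\|$ denotes the norm in $H_\omega$. Note that
$\bb C_\omega=\bb C$. An operator $T\in\cl B(H,K)$ acts pointwise from
$H_\omega$ to $K_\omega$; we call such operators {\it constant}. The
pointwise tensor product gives an isometry from $H_\omega\otimes
K_\omega$ into $(H\otimes K)_\omega$, which is in general not
surjective. For a vector $v$, we write $vv^*$ for the operator
$\ip{\cdot}{v}v$. The image of $\omega$ under a map $f$ is denoted by
$f(\omega)$. We recall that if $f:Y\to Y$ and $f(\omega)=\omega$, then
$f$ is the identity on a member of $\omega$ \cite[Theorem 9.2]{cn}.

All compact spaces are Hausdorff. We write $\check H^k$ for \v{C}ech
(equivalently, Alexander--Spanier) cohomology and $\tilde H^k$ for its
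reduced version. Unless otherwise indicated, the coefficients lie in
$\bb Q$ or in $\bb Z/\ell\bb Z$ for a prime $\ell$, fixed throughout.
A non-empty compact space is {\it acyclic} if its reduced cohomology
vanishes. Besides the usual exact sequences, we need the following
standard facts (see \cite[Chapter 6]{spanier}).

\smallskip

(T1) Cohomology takes inverse limits of compact pairs, and in
particular decreasing intersections, to direct limits.

(T2) A continuous surjection between compact spaces with acyclic
fibres induces an isomorphism in cohomology (the Vietoris--Begle
theorem).

(T3) If $(Z,L)$ is a compact pair then $\check H^k(Z,L)$ is the
compactly supported cohomology $\check H^k_c(Z\setminus L)$.

(T4) If $Z$ is compact and $c\in\tilde H^k(Z)$, then $f^*c$ is a
locally constant function of the continuous map $f:Z\to Z$, in the
topology of uniform convergence.

(T5) Let $(Z,L)$ be a compact pair and $f$ be a continuous map from
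$Z$ into a totally disconnected compact space. If
$\check H^k(F,F\cap L)=0$ for all fibres $F$ of $f$, then
$\check H^k(Z,L)=0$.

\smallskip

\noindent The last statement follows from (T1), since a given class
vanishes on a clopen neighbourhood of each fibre. We also need a
gluing lemma for infinite closed covers. Its proof is a variant of the
classical acyclic carrier argument.

\begin{definition}\label{d_cover}
A cover $\cl K$ of a compact space $Z$ by non-empty closed sets is
called regular if it is closed under finite intersections and every
net in $\cl K$ has a subnet $(L_i)$ with the following property: there
is $L\in\cl K$ such that each neighbourhood of $L$ eventually contains
$L_i$.
\end{definition}

\begin{lemma}\label{l_glue}
Let $\cl K$ be a regular cover of $Z$, $k\geq 0$ and
$c\in\tilde H^k(Z)$. Suppose that $c|_L=0$ and $\tilde H^j(L)=0$ for
all $L\in\cl K$ and all $j<k$. Then $c=0$.
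\end{lemma}
\proof Let $\cl K_N$ be the family of unions of $N$ members of
$\cl K$. By the Mayer--Vietoris sequence and induction on $N$, the
hypothesis holds for all $L\in\cl K_N$. The family $\cl K_N$ inherits
the condition on nets. Hence, if a neighbourhood $O_L$ is chosen for
each $L\in\cl K_N$, there are finitely many of them such that every
member of $\cl K_N$ is contained in one of these.

For a finite open cover $\cl U$ of $Z$ and a closed set $L$, let
$C(L,\cl U)$ be the augmented chain complex generated by the tuples of
points contained in a member of $\cl U$ which meets $L$. Its homology
is that of a finite nerve \cite{dowker}, and so is finite dimensional.
The direct limit of its cohomology, as $\cl U$ is refined, is
$\tilde H^*(L)$. Thus, given $\cl U$, $j<k$ and $L\in\cl K_N$, there
is a refinement $\cl V$ of $\cl U$ such that the $j$-cycles of
$C(L,\cl V)$ bound in $C(L,\cl U)$. Choose a neighbourhood $O_L$ of
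$L$ whose closure is covered by the members of $\cl V$ meeting $L$. If
$\cl W$ is fine enough then $C(L',\cl W)\subseteq C(L,\cl V)$ for all
closed $L'\subseteq O_L$. By the first paragraph, there is a single
refinement $\cl W$ of $\cl U$ with the following property: for each
$L'\in\cl K_N$ there is $L\in\cl K_N$ such that the $j$-cycles of
$C(L',\cl W)$ bound in $C(L,\cl U)$. In the same way, if $z$ is a
cocycle representing $c$, there is a cover $\cl W$ such that $z$
vanishes on the $k$-cycles of $C(L',\cl W)$ for all $L'\in\cl K_N$.

Put $N_{-1}=1$ and $N_j=1+(j+1)N_{j-1}$. Let $\cl U_k$ be a cover
with the last property for $N=N_k$. For $j=k-1,\dots,0$, let $\cl U_j$
be the cover $\cl W$ obtained above from $\cl U_{j+1}$, $j$ and $N_j$.
We assign to each $j$-simplex $\sigma$ of $C(Z,\cl U_0)$, where
$-1\leq j<k$, a set $L_\sigma\in\cl K_{N_j}$ and a $(j+1)$-chain
$D\sigma$ of $C(L_\sigma,\cl U_{j+1})$ such that
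$\partial D\sigma=\sigma-D\partial\sigma$. For the empty simplex we
take any point. If $D$ has been defined in dimensions less than $j$,
then $\sigma-D\partial\sigma$ is a cycle of $C(L',\cl U_j)$, where
$L'\in\cl K_{N_j}$ is the union of the sets assigned to the faces of
$\sigma$ and a member of $\cl K$ containing a vertex of $\sigma$. If
$j<k$, the choice of $\cl U_j$ provides $L_\sigma$ and $D\sigma$. If
$j=k$, it gives $z(\sigma)=z(D\partial\sigma)$. Hence $z$ is a
coboundary on $C(Z,\cl U_0)$. \prend

\section{Characters as operators}\label{s_char}

In this section we describe the characters of
$\fM=\fM(X_1,\dots,X_n)$ in a form in which they can be composed.

Put $Y=X_n$. For a Hilbert space $H$, let $\cl E(H)$ be the linear
space of the $H$-valued functions
$\xi=a_{n-1}(x_{n-1})\cdots a_1(x_1)$, with $a_i$ as in Section
\ref{prel} and $H_{n-1}=H$, normed by the infimum of
$\prod_i\|a_i\|_\infty$. If $n=2$ these are the fields on $X_1$; if
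$n=1$ we let $\cl E(H)=H$. The spaces $\cl E(H)$ are stable under
constant operators and pointwise tensor products, and
$\|\xi\otimes\xi'\|\leq\|\xi\|\|\xi'\|$. The elements of $\fM$ are the
functions
$$[\xi,\eta](x,y)=\ip{\xi(x)}{\eta(y)},\qquad
x\in X_1\times\dots\times X_{n-1},\ y\in Y,$$
where $\xi\in\cl E(H)$ and $\eta:Y\to H$ is a field. We have
$[\xi,\eta][\xi',\eta']=[\xi\otimes\xi',\eta\otimes\eta']$.

A character of $\fM$ restricts to a character of $\ell^\infty(Y)$,
that is, to the limit along an ultrafilter $\omega$. We write
$\Sigma_\omega$ for the compact space of all characters lying over
$\omega$. If $s\in\Sigma_\omega$ then
$s[\xi,\eta]=s[\xi,\chi_A\eta]$ for $A\in\omega$, so that
$|s[\xi,\eta]|\leq\|\xi\|\|\eta\|$. There are thus linear contractions
$\cl E(H)\to H_\omega$, all of which we denote by $s$, such that
\begin{equation}\label{corr}
s[\xi,\eta]=\ip{s\xi}{\eta}.
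\end{equation}
Statements about families of this kind are always meant to hold for
each $H$.

\begin{proposition}\label{p_char}
Formula (\ref{corr}) is a bijection between $\Sigma_\omega$ and the
set of families of linear contractions $s:\cl E(H)\to H_\omega$ such
that
\begin{equation}\label{morph}
s1=1,\qquad sT\xi=Ts\xi,\qquad s(\xi\otimes\xi')=s\xi\otimes s\xi'
\end{equation}
for all $\xi$, $\xi'$ and all constant operators $T$.
\end{proposition}
\proof Let $s$ be a character. The first identity is clear, and the
second follows from $[T\xi,\eta]=[\xi,T^*\eta]$. Let $\xi\in\cl E(H)$
and $\xi'\in\cl E(K)$ have norm at most one, and put
$v=s(\xi\otimes\xi')-s\xi\otimes s\xi'$. The multiplicativity of $s$
says that $v$ is orthogonal to $H_\omega\otimes K_\omega$. We have to
show that it is orthogonal to every field $\zeta:Y\to H\otimes K$ with
$\|\zeta\|_\infty\leq 1$.

Let $\epsilon>0$. For each $y$, take a Schmidt decomposition
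$\zeta(y)=\sum_i\lambda_i^{1/2}e_i\otimes f_i$, with $(e_i)$ and
$(f_i)$ orthonormal. At most $1/\epsilon$ of the numbers $\lambda_i$
exceed $\epsilon$, so the corresponding terms define an element of
$H_\omega\otimes K_\omega$. Removing them does not change
$\ip{v}{\zeta}$. We may therefore assume that $\lambda_i\leq\epsilon$
for all $i$ and $y$.

Let $\Pi_m$ be the projection of $H^{\otimes m}$ onto the symmetric
tensors. It fixes the values of $\xi^{\otimes m}$. After reordering
the factors we thus have
$$[\xi\otimes\xi',\zeta]^m=
[\xi^{\otimes m}\otimes\xi'^{\otimes m},(\Pi_m\otimes I)\zeta^{\otimes m}].$$
The number $\|(\Pi_m\otimes I)\zeta(y)^{\otimes m}\|^2$ equals
$\sum_{i_1\leq\dots\leq i_m}\lambda_{i_1}\cdots\lambda_{i_m}$, which
is the coefficient of $z^m$ in $\prod_i(1-\lambda_iz)^{-1}$. At
$z=1/(2\epsilon)$ this product is at most $e^{1/\epsilon}$. Hence
$$\|[\xi\otimes\xi',\zeta]^m\|^2\leq e^{1/\epsilon}(2\epsilon)^m,$$
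and the spectral radius of $[\xi\otimes\xi',\zeta]$ is at most
$\sqrt{2\epsilon}$. As
$|\ip{s\xi\otimes s\xi'}{\zeta}|\leq\sqrt\epsilon$, we obtain
$|\ip{v}{\zeta}|\leq 3\sqrt\epsilon$. It follows that $v=0$.

Conversely, suppose that (\ref{morph}) holds. If $[\xi,\eta]=0$ and
$T$ is the projection onto the closed span of the values of $\xi$,
then $\ip{s\xi}{\eta}=\ip{sT\xi}{\eta}=\ip{s\xi}{T\eta}=0$. Applying
this to direct sums, we see that (\ref{corr}) defines a linear
functional on $\fM$. It is multiplicative and lies over $\omega$.
\prend

Let $\alpha$ and $\omega$ be ultrafilters on sets $X$ and $Y$. A {\it
morphism} from $\alpha$ to $\omega$ is a family of contractions
$t:H_\alpha\to H_\omega$ satisfying (\ref{morph}). By Proposition
\ref{p_char}, the morphisms are the characters of $\fM(X,Y)$ which lie
over $\alpha$ and $\omega$. The Gelfand topology on them is the weak
operator topology. We let $S$ be the compact space of all morphisms
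from $\omega$ to itself and $S^+$ be the closed subset of those
consisting of positive operators. The order intervals $[p,q]$ and
$[0,q]$ are taken in $S^+$, and carry the weak operator topology
unless we say otherwise.

\begin{lemma}\label{l_semi}
(i) Compositions and adjoints of morphisms are morphisms. The
composition of a character with a morphism is a character.

(ii) If $h\in S^+$ then $h^\lambda\in S^+$ for
$0\leq\lambda\leq\infty$, where $h^0$ and $h^\infty$ are the
projections onto $(\ker h)^\perp$ and $\ker(I-h)$. The map
$\lambda\mapsto h^\lambda$ is strongly continuous.

(iii) The set $S^+$ contains the limits of its monotone nets and the
infimum of any two of its projections.
\end{lemma}
\proof (i) The identities (\ref{morph}) are preserved by composition.
For $\nph\in\fM(Y,X)$, put $\nph^*(x,y)=\overline{\nph(y,x)}$. If $t$
is a character of $\fM(X,Y)$ then $\nph\mapsto\overline{t(\nph^*)}$ is
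a character of $\fM(Y,X)$, and the associated operators are the
adjoints $t^*$.

(ii) The isometry $H_\omega\otimes K_\omega\to(H\otimes K)_\omega$
intertwines $h\otimes h$ with $h$. It therefore intertwines
$h^\lambda\otimes h^\lambda$ with $h^\lambda$ for $0<\lambda<\infty$.
Similarly, $h^\lambda$ commutes with constant operators and fixes $1$.
The projections $h^0$ and $h^\infty$ are the strong limits of
$h^\lambda$.

(iii) Monotone nets converge strongly, and $p\wedge q=(pqp)^\infty$.
\prend

An {\it ideal} over $\omega$ is a family $J$ of closed subspaces
$J(H)\subseteq H_\omega$ which is stable under constant operators and
under tensoring with arbitrary fields. The orthogonal projections onto
$J$ commute with constant operators. The kernel of a morphism is an
ideal.

\begin{lemma}\label{l_supp}
Let $s\in\Sigma_\omega$, and let
$$N(s)=\{\eta:\ \ip{s\xi}{\eta\otimes\eta'}=0\mbox{ for all }\xi,\eta'\}$$
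be the largest ideal orthogonal to the range of $s$. The projection
$p(s)$ onto $N(s)^\perp$ belongs to $S$, and is the smallest
projection $p\in S$ with $ps=s$.
\end{lemma}
\proof The space $N(s)^\perp$ is spanned by the fields obtained by
taking, pointwise, the inner product of $s\xi$ with some $\eta'$ in
the second tensor factor. By (\ref{morph}), the tensor product of two
such fields is again of this form. Thus $N(s)^\perp$ is closed under
tensor products and contains $1$. Since $N(s)$ is an ideal, $p(s)$
satisfies (\ref{morph}). Clearly $p(s)s=s$. If $ps=s$ then $\ker p$ is
an ideal orthogonal to the range of $s$, whence $p(s)\leq p$. \prend

If $g:Y\to B$ is a map, then $j_g\eta=\eta\circ g$ defines an
isometric morphism from $g(\omega)$ to $\omega$. Hence
$P_g=j_gj_g^*$ is a projection in $S$. We think of $g$ as a {\it
partition} of $Y$, and let $\delta_g(y)=e_{g(y)}\in\ell^2(B)$, where
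$(e_b)$ is the standard basis. Write $g\leq g'$ if, on some member of
$\omega$, $g$ is a function of $g'$. After identifying $g$ and $g'$
whenever $g\leq g'\leq g$, the partitions form a semilattice $\cl G$
with $g\vee g'=(g,g')$. Note that
$\delta_{g\vee g'}=\delta_g\otimes\delta_{g'}$.

\begin{lemma}\label{l_part}
(i) If $\eta\in\ran P_g$ then $\eta\otimes\delta_g=T\delta_g$ for some
constant operator $T$.

(ii) If $h\in S^+$ then either $h\delta_g=0$ or $h\geq P_g$. The set
$[P_g,I]$ is clopen in $S^+$.

(iii) $P_g\leq P_{g'}$ if and only if $g\leq g'$, and $P_{g\vee g'}$
is the supremum of $P_g$ and $P_{g'}$ in $S^+$.
\end{lemma}
\proof (i) If $\eta=\zeta\circ g$, take $Te_b=\zeta(b)\otimes e_b$.

(ii) Since $[\delta_g,\delta_g]$ is an idempotent,
$\ip{h\delta_g}{\delta_g}\in\{0,1\}$, and so $h\delta_g$ is $0$ or
$\delta_g$. In the second case, for $\eta$ and $T$ as in (i) we have
$h\eta\otimes\delta_g=hT\delta_g=T\delta_g=\eta\otimes\delta_g$. Hence
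$h\eta=\eta$.

(iii) If $P_g\leq P_{g'}$ then, on a member of $\omega$, $\delta_g$ is
within distance $1/2$ of a function of $g'$, which implies $g\leq g'$.
The converse is clear. The last assertion follows from (ii). \prend

For a non-empty subsemilattice $G$ of $\cl G$, we put
$P_G=\sup_{g\in G}P_g\in S$ and $G\vee g=\{g'\vee g:g'\in G\}$.

\section{Critical projections}\label{s_crit}

The aim of this section is to identify the projections of $S$ which
cannot be approximated from below.

\begin{definition}
A projection $p\in S$ is called critical if it is an isolated point of
$[0,p]$.
\end{definition}

For a projection $p$ and $h\in[0,p]$ we have
$\|(p-h)\eta\|^2\leq\ip{(p-h)p\eta}{p\eta}$. Thus the weak and the
strong neighbourhoods of $p$ in $[0,p]$ coincide. Taking direct sums,
we see that they have a base consisting of the sets
$\{h:\ip{h\xi}{\xi}>1-\epsilon\}$, where $\xi\in\ran p$ is a unit
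vector.

Fix a critical projection $p$. There are a field $\xi\in\ran p$ of
unit vectors and a number $r\in(0,1)$ such that
\begin{equation}\label{crit}
h\in[0,p],\ \ \ip{h\xi}{\xi}>r^2\quad\Longrightarrow\quad h=p.
\end{equation}
Applying this to $h=(ptp)^*(ptp)$ gives
\begin{equation}\label{gap}
t\in S,\ \ |\ip{t\xi}{\xi}|>r\quad\Longrightarrow\quad\|t\xi\|=1.
\end{equation}
Let us call an ultrafilter $\nu$ on $Y\times Y$ a {\it coupling} if
both its projections equal $\omega$. The limit along $\nu$ is a
character $t_\nu\in S$, and
\begin{equation}\label{point}
\lim_{(x,y)\to\nu}\|\xi(x)-(t_\nu\xi)(y)\|^2=1-\|t_\nu\xi\|^2.
\end{equation}

\begin{lemma}\label{l_sep}
There are a partition $g:Y\to B$, a field $\xi'$ of unit vectors on
$B$ and a number $\epsilon>0$ such that $p\leq P_g$, $\xi=j_g\xi'$ and
$\|\xi'(x)-\xi'(y)\|>\epsilon$ for all distinct $x,y$ in a member of
$g(\omega)$.
\end{lemma}
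\proof Put $d(x,y)=\|\xi(x)-\xi(y)\|$. Fix $b>0$ with $1-b^2/2>r$, and
let $0<a\leq b/16$. We claim that there are $A\in\omega$ and fields
$\eta_1,\dots,\eta_N$ such that
$$x,y\in A,\ \ d(x,y)\leq b\quad\Longrightarrow\quad
\min_l\|\xi(x)-\eta_l(y)\|<a.$$
Otherwise the sets
$\{(x,y)\in A\times A:d(x,y)\leq b,\ \|\xi(x)-\eta(y)\|\geq a\}$,
for all $A\in\omega$ and all fields $\eta$, have the finite
intersection property, and so belong to a coupling $\nu$. Then
$\re\ip{t_\nu\xi}{\xi}>r$, while $\|t_\nu\xi\|<1$ by (\ref{point}).
This contradicts (\ref{gap}).

Let $D$ be a maximal subset of $A$ whose points are at mutual distance
at least $2a$. Each point of $D$ is within distance $b$ of at most $N$
points of $D$, itself included. We can therefore colour $D$ with $N$
colours so that distinct points of the same colour are at distance
greater than $b$. Give each $x\in A$ the colour of a point of $D$ at
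distance less than $2a$ from $x$. One colour class $A_a$ belongs to
$\omega$, and for $x,y\in A_a$ either $d(x,y)<4a$ or $d(x,y)>3b/4$.

In particular, $d(x,y)<b/4$ is an equivalence relation on $A_{b/16}$.
Let $g$ be the quotient map, extended to $Y$ by adding one more class.
For every $a$, the classes of $g$ have diameter at most $4a$ on
$A_a\cap A_{b/16}$. Hence $\xi\in\ran P_g$, say $\xi=j_g\xi'$ for a
field $\xi'$ of unit vectors. There is $A'\in\omega$, contained in
$A_{b/16}$, on which $\|\xi(x)-\xi'(g(x))\|<b/4$. The values of $\xi'$
at distinct points of $g(A')$ are then at distance greater than $b/4$.
Finally, $pP_gp=p$ by (\ref{crit}), so $p\leq P_g$. \prend

Suppose that $\omega'$ is an ultrafilter on a set $Y'$ and that
$f:Y'\to Y$ satisfies $f(\omega')=\omega$. We then call $\omega'$ an
{\it extension} of $\omega$, and regard $H_\omega$ as a subspace of
$H_{\omega'}$ by means of $j_f$. An ideal over $\omega'$ will be
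called {\it large} if it is not orthogonal to $\xi^{\otimes l}$ for
some $l\geq 1$. The intersection of two large ideals over $\omega'$ is
large, since it contains the tensor products of their elements.

\begin{lemma}\label{l_unif}
There exists $m$ such that $\dist(\xi^{\otimes m},J)\leq 1/2$ for
every large ideal $J$ over every extension of $\omega$.
\end{lemma}
\proof Consider families $\gamma$ of positive semidefinite
sesquilinear forms on the spaces $H_\omega$, and write
$\gamma(\eta)=\gamma(\eta,\eta)$. Call $\gamma$ admissible if
$$\gamma(1)\leq 1,\qquad\gamma(T\eta,\zeta)=\gamma(\eta,T^*\zeta),\qquad
\gamma(\eta\otimes\zeta)\leq\|\eta\|^2\gamma(\zeta)$$
for all $\eta$, $\zeta$ and all constant operators $T$.

\smallskip

\noindent{\it Claim. If $\gamma$ is admissible, and there are $l$ and
$\lambda<1$ with
$\gamma(\xi^{\otimes l}\otimes\eta)\leq\lambda\gamma(\eta)$ for all
$\eta$, then $\limsup_m\gamma(\xi^{\otimes m})^{1/m}\leq r$.}

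\smallskip

We may assume that $\gamma\neq 0$. Let $V$ be the Banach space of the
linear functionals $\tau$ on $\fM(Y,Y)$ for which there is a constant
$C$ such that $|\tau[\eta,\zeta]|\leq C\gamma(\eta)^{1/2}\|\zeta\|$
for all $\eta,\zeta$, normed by the least such $C$. As at the end of
the proof of Proposition \ref{p_char},
$\tau_0[\eta,\zeta]=\gamma(\eta,\zeta)$ is a well defined functional,
and it lies in the unit ball of $V$. The algebra $\fM(Y,Y)$ acts on
$V$ by $(\nph\tau)(\psi)=\tau(\nph\psi)$. In this action
$[\eta,\zeta]$ has norm at most $\|\eta\|\|\zeta\|$, and
$[\xi^{\otimes l},\zeta]$ has norm at most $\lambda^{1/2}\|\zeta\|$.
The norm of $[\xi,\xi]^m$ is at least
$\tau_0([\xi,\xi]^m)=\gamma(\xi^{\otimes m})$. The closure of the
image of $\fM(Y,Y)$ in $\cl B(V)$ is a commutative unital Banach
algebra. By the spectral radius formula it has a character, which we
view as a character $t$ of $\fM(Y,Y)$, such that
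$|t[\xi,\xi]|\geq\limsup_m\gamma(\xi^{\otimes m})^{1/m}$. The two
upper bounds show that $t\in S$ and
$\|t\xi\|^l=\|t\xi^{\otimes l}\|\leq\lambda^{1/2}<1$. The claim now
follows from (\ref{gap}).

Let $J$ be a large ideal, $Q$ be the projection onto $J^\perp$ and
$\beta_J(\eta,\zeta)=\ip{Q\eta}{\zeta}$ for $\eta,\zeta\in H_\omega$.
Since $\eta\otimes\zeta-Q\eta\otimes Q\zeta\in J$, we have
$\beta_J(\eta\otimes\zeta)\leq\beta_J(\eta)\beta_J(\zeta)$. Thus
$\beta_J$ satisfies the assumptions of the claim. Fix $r'\in(r,1)$.
Then
$$Z_J=\sum_{m=0}^\infty (r')^{-m}\beta_J(\xi^{\otimes m})<\infty.$$
As $\beta_J(\eta)=\dist(\eta,J)^2$, it suffices to show that the
numbers $Z_J$ are bounded.

Suppose that $Z_J\to\infty$ along a sequence of large ideals. The
forms
$$\gamma_J(\eta,\zeta)=Z_J^{-1}\sum_{m=0}^\infty (r')^{-m}
\beta_J(\xi^{\otimes m}\otimes\eta,\xi^{\otimes m}\otimes\zeta)$$
are admissible, $\gamma_J(1)=1$ and
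$\gamma_J(\xi\otimes\eta)=r'(\gamma_J(\eta)-\beta_J(\eta)/Z_J)$. Their
pointwise limit $\gamma$ along a free ultrafilter on the index set of
the sequence is admissible, and satisfies $\gamma(1)=1$ and
$\gamma(\xi\otimes\eta)=r'\gamma(\eta)$. Hence
$\gamma(\xi^{\otimes m})=(r')^m$, contrary to the claim. \prend

The next lemma is a statement about Hilbert spaces only. It is of the
same kind as restricted invertibility theorems, and the proof uses the
familiar formulas for rank one perturbations.

\begin{lemma}\label{l_det}
Let $(\theta_x)_{x\in A}$ be unit vectors in a Hilbert space $K$, and
let $0<w<1$. For a finite set $F\subseteq A$, put
$\rho_F=w\sum_{x\in F}\theta_x\theta_x^*$ and $R_F=(I+\rho_F)^{-1}$.
At least one of the following holds:

(i) there is $T\in\cl B(\ell^2(A),K)$ with
$\re\ip{Te_x}{\theta_x}\geq 1/2$ for all $x\in A$;

(ii) there is a non-empty finite set $F\subseteq A$ such that the
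numbers $b_x=\ip{R_F\theta_x}{\theta_x}$, $x\in F$, are at most $1/2$
and have average at least $1/16$.
\end{lemma}
\proof Put $D(F)=\log\det(I+\rho_F)$. If $x\notin F$, $v=R_F\theta_x$
and $a=\ip{v}{\theta_x}\in(0,1]$, then
\begin{equation}\label{rankone}
D(F\cup\{x\})-D(F)=\log(1+wa),\qquad
R_F-R_{F\cup\{x\}}=\frac{w}{1+wa}\,vv^*.
\end{equation}

Assume first that $D(F)>w|F|/2$ for all non-empty finite $F$. Let
$\mu$ be a probability measure supported on distinct points
$x_1,\dots,x_N$ of $A$, with $\mu(x_1)\geq\dots\geq\mu(x_N)$. Put
$F_l=\{x_1,\dots,x_l\}$ and $Te_{x_l}=R_{F_{l-1}}\theta_{x_l}$, and
let $T$ vanish on the other basis vectors. By (\ref{rankone}),
$TT^*\leq(2/w)I$, and the numbers $a_l=\ip{Te_{x_l}}{\theta_{x_l}}$
satisfy $a_1+\dots+a_l\geq D(F_l)/w\geq l/2$. Summation by parts gives
$\sum_l\mu(x_l)a_l\geq 1/2$. The minimax theorem, applied to the
weakly compact convex set $\{T:\|T\|^2\leq 2/w\}$, now yields (i).

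Otherwise, let $F$ be a minimal non-empty finite set with
$D(F)\leq w|F|/2$. Since $\log(1+w)>w/2$, we have $|F|\geq 2$. Let
$x\in F$ and apply (\ref{rankone}) to $F\setminus\{x\}$. By
minimality,
$$wb_x=\frac{wa}{1+wa}\leq\log(1+wa)=D(F)-D(F\setminus\{x\})<\frac w2.$$
Also, $D(F)\geq D(F\setminus\{x\})\geq w|F|/4$. The inequality
$\log(1+u)\leq u(1+u)^{-1/2}$, $u\geq 0$, and the Cauchy--Schwarz
inequality give
$$D(F)^2\leq\tr(\rho_F)\tr(\rho_FR_F)=w^2|F|\sum_{x\in F}b_x.$$
Hence $\sum_{x\in F}b_x\geq|F|/16$. \prend

We can now prove the main result of this section.

\begin{theorem}\label{th_crit}
Every critical projection is of the form $P_g$ for some partition $g$.
\end{theorem}
\proof Using Lemma \ref{l_sep}, replace $Y$, $\omega$, $p$ and $\xi$
by $B$, $g(\omega)$, $j_g^*pj_g$ and $\xi'$. This preserves
(\ref{crit}). We may thus assume that the values of $\xi$ at distinct
points of a member of $\omega$ are uniformly separated, and we have to
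show that $p=I$. Let $\delta(y)=e_y$. By Lemma \ref{l_part} (ii), it
is enough to derive a contradiction from the assumption $p\delta=0$.
Let $\theta=\xi^{\otimes m}$, with $m$ as in Lemma \ref{l_unif}, and
let $K$ be the space in which $\theta$ takes its values. Since
$p\theta=\theta$, we have
\begin{equation}\label{orth}
\ip{T\delta}{\theta}=0\quad\mbox{ for every constant operator }T.
\end{equation}

We first find an almost orthogonal field which correlates with
$\theta$. Let $\nu$ be a coupling which does not contain the diagonal.
Suppose that $\|t_\nu\xi\|=1$. By (\ref{point}) and the separation of
the values of $\xi$, $\nu$ contains the set $\{(f(y),y):y\in Y\}$ for
some map $f$. Then $f(\omega)=\omega$, so $f$ is the identity on a
member of $\omega$ and $\nu$ contains the diagonal, which was
excluded. Thus $h=t_\nu^*t_\nu$ does not fix $\xi$. Hence
$\|h^\lambda\xi\|<1$ and, by (\ref{gap}),
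$\ip{h^\lambda\xi}{\xi}\leq r$ for all $\lambda>0$. Letting
$\lambda\to 0$, we see that $\ker t_\nu$ is a large ideal.

By Lemma \ref{l_unif}, $\theta$ is within distance $1/2$ of every
finite intersection of these kernels, and hence of the intersection of
all of them. Let $\eta$ be the orthogonal projection of $\theta$ onto
the latter, represented by vectors of norm at most one. Then
$\ip{\eta}{\theta}\geq 3/4$, and $\lim_\nu\ip{\eta(x)}{\eta(y)}=0$ for
all $\nu$ as above. Consequently, for each $w\in(0,1)$ there is
$A\in\omega$ such that
\begin{equation}\label{offd}
|\ip{\eta(x)}{\eta(y)}|\leq w\quad\mbox{ for all distinct }x,y\in A.
\end{equation}

Direct the pairs $i=(A,w)$ satisfying (\ref{offd}) by letting $A$ and
$w$ decrease. For each of them, apply Lemma \ref{l_det} to
$(\theta(x))_{x\in A}$. The first alternative is excluded by
(\ref{orth}). We obtain a finite set $F_i\subseteq A$, operators
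$\rho_i$, $R_i$ and numbers $b_x$; we write $w_i$ for $w$. Let $Y'$ be
the disjoint union of the sets $F_i$, with its natural map to $Y$.
Call a subset of $Y'$ negligible if its density in $F_i$ tends to
zero. The set $\{x:b_x\geq 1/32\}$ has density at least $1/32$ in each
$F_i$. There is therefore an ultrafilter $\omega'$ on $Y'$ which
contains this set and no negligible set. It is an extension of
$\omega$. A non-negative function whose averages over $F_i$ tend to
zero has limit zero along $\omega'$.

Let $J$ be the closure, in the ultrapowers over $\omega'$, of the set
of all fields $\zeta$ on $Y'$ such that
\begin{equation}\label{small}
\lim_i\ w_i\Big\|\sum_{x\in F_i}\zeta(x)\zeta(x)^*\Big\|=0.
\end{equation}
This is an ideal. We show that it contradicts Lemma \ref{l_unif}.

Let $\zeta$ be a $K$-valued field satisfying (\ref{small}). Since
$\tr(I-R_i)\leq\tr\rho_i=w_i|F_i|$, we have
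$$\frac1{|F_i|}\sum_{x\in F_i}\ip{(I-R_i)\zeta(x)}{\zeta(x)}
\leq w_i\Big\|\sum_{x\in F_i}\zeta(x)\zeta(x)^*\Big\|\longrightarrow 0.$$
Thus the positive contraction $E$ on $K_{\omega'}$ which acts as
$I-R_i$ over $F_i$ vanishes on $J$. As $b_x\leq 1/2$, we conclude that
$\dist(\theta,J)^2\geq\ip{E\theta}{\theta}\geq 1/2$.

It remains to see that $J$ is large. For $x\in F_i$, let
$\zeta(x)=R_i\theta(x)\otimes\eta(x)$, and put
$\sigma_i=w_i\sum_{x\in F_i}\zeta(x)\zeta(x)^*$. Separating the
diagonal terms and using (\ref{offd}), we get
$$\tr\sigma_i^2=w_i^2\sum_{x,y\in F_i}|\ip{\zeta(x)}{\zeta(y)}|^2
\leq w_i^2|F_i|+w_i^2\tr\big((R_i\rho_iR_i)^2\big)\leq 2w_i^2|F_i|.$$
Let $Q_i$ be the spectral projection of $\sigma_i$ corresponding to
$(\sqrt{w_i},\infty)$. Then
$$\frac1{|F_i|}\sum_{x\in F_i}\|Q_i\zeta(x)\|^2
=\frac{\tr(Q_i\sigma_i)}{w_i|F_i|}
\leq\frac{\tr\sigma_i^2}{w_i^{3/2}|F_i|}\leq 2\sqrt{w_i}.$$
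So $\zeta$ has the same class as the field $(I-Q_i)\zeta(x)$, which
satisfies (\ref{small}) because $\|(I-Q_i)\sigma_i\|\leq\sqrt{w_i}$.
Hence $\zeta\in J$. Finally,
$$\ip{\zeta}{\xi^{\otimes 2m}}=\ip{\zeta}{\theta\otimes\theta}
=\ip{\eta}{\theta}\lim_{\omega'}b_x>0.$$
Thus $J$ is large, and Lemma \ref{l_unif} gives
$\dist(\theta,J)^2\leq 1/4$, a contradiction. \prend

We will use the theorem in the following relative form.

\begin{corollary}\label{c_rel}
Let $G$ be a non-empty subsemilattice of $\cl G$. If a projection
$p\geq P_G$ of $S$ is an isolated point of $[P_G,p]$, then
$p=P_{G\vee g}$ for some partition $g$.
\end{corollary}
\proof Choose a unit vector $\zeta\in\ran p$ and $\epsilon>0$ such
that $p$ is the only element $h$ of $[P_G,p]$ with
$\ip{h\zeta}{\zeta}\geq 1-\epsilon$. By compactness, there is
$g_0\in G$ such that no $h\in[P_{g_0},p]$ satisfies
$\ip{h\zeta}{\zeta}=1-\epsilon$. By Lemma \ref{l_part} (ii), the set
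$$W=\{h\in[P_{g_0},p]:\ip{h\zeta}{\zeta}\geq 1-\epsilon\}$$
is clopen in $[0,p]$. By Zorn's lemma it has a minimal element $q$.
The path $q^\lambda$, $1\leq\lambda\leq\infty$, cannot leave $W$, so
$q=q^\infty$ is a projection. It is critical, since
$W\cap[0,q]=\{q\}$. Hence $q=P_g$ for some $g$. The projection
$P_{G\vee g}$ lies in $[P_G,p]$ and dominates $q$, and so equals $p$.
\prend

\section{The cohomology of the spectrum}\label{s_coh}

We return to $\fM=\fM(X_1,\dots,X_n)$, fix an ultrafilter $\omega$ on
$Y=X_n$ and write $\Sigma=\Sigma_\omega$. In this section we map
$\Sigma$, with acyclic fibres, onto a space built from open pieces of
spectra of algebras in $n-1$ variables.

For $g\in\cl G$, let $I_g$ be the space of the functions
$[\xi,\delta_g]$, viewed as functions on $\Sigma$. If $g$ and $g'$
represent the same element of $\cl G$, then each of $\delta_g$,
$\delta_{g'}$ is obtained from the other in the ultrapower by a
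constant operator, so $I_g$ is well defined. We have
$I_gI_{g'}\subseteq I_{g\vee g'}$ and, by Lemma \ref{l_part} (i),
\begin{equation}\label{absorb}
[\xi,\eta]\,I_g\subseteq I_g\quad\mbox{ whenever }\eta\in\ran P_g.
\end{equation}
Put $\pi(s)=(s|_{I_g})_{g\in\cl G}$ and $Z=\pi(\Sigma)$, with the
topology of pointwise convergence. The set
$G(s)=\{g:s|_{I_g}\neq 0\}$ is a subsemilattice of $\cl G$ containing
the constant partition. If $g\in G(s)$ then $p(s)\delta_g\neq 0$.
Hence
\begin{equation}\label{dom}
p(s)\geq P_{G(s)}.
\end{equation}
For an ideal $J$ over $\omega$, let
$$\Sigma^J=\{s\in\Sigma:\ran s\perp J\}=\{s\in\Sigma:p(s)J=0\}.$$
This set is closed, and it is empty if $J$ contains all fields.

Fix a fibre $\Phi$ of $\pi$. Let $G$ be the common value of $G(s)$ on
$\Phi$, and $P=P_G$. If $h\in[P,I]$ then $h\delta_g=\delta_g$ for
$g\in G$, and $h\delta_g\in\{0,\delta_g\}$ for the other $g$. Thus
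$s\mapsto hs$ is a continuous map of $\Phi$ into itself. For a
projection $p\in[P,I]$, the set $p\Phi=\{s\in\Phi:ps=s\}$ is compact
and non-empty, and $p\Phi\cap q\Phi=(p\wedge q)\Phi$. If $g\in G$ and
$\eta\in\ran P_g$, then by (\ref{absorb}) the number
\begin{equation}\label{ratio}
\ip{s\xi}{\eta}=\frac{s([\xi,\eta]\psi)}{s(\psi)},\qquad
\psi\in I_g,\ s(\psi)\neq 0,
\end{equation}
is determined by $s|_{I_g}$. Therefore $P\Phi$ is a single point.

\begin{lemma}\label{l_reg}
Let $\Omega$ be a non-empty closed subset of $[P,I]$ such that
$[P,h^0]\subseteq\Omega$ for all $h\in\Omega$. The sets $q\Phi$, where
$q$ is a projection in $\Omega$, have a compact union and form a
regular cover of it.
\end{lemma}
\proof The family is closed under finite intersections. A net of
projections in $\Omega$ has a subnet $(q_i)$ converging to some
$h\in\Omega$. If $\eta\in\ker h$ and $s_i\in q_i\Phi$ then
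$$|\ip{s_i\xi}{\eta}|^2\leq\|\xi\|^2\ip{q_i\eta}{\eta}\longrightarrow 0.$$
So all cluster points of $(s_i)$ lie in $h^0\Phi$. As $h^0\in\Omega$
and $\Phi$ is compact, both assertions follow. \prend

\begin{proposition}\label{p_fibre}
The set $p\Phi$ is acyclic for every projection $p\in[P,I]$; in
particular, $\Phi$ is acyclic. For every ideal $J$, the set
$\Phi\cap\Sigma^J$ is empty or acyclic.
\end{proposition}
\proof Suppose that the first statement fails. Let $k$ be the least
degree for which there are a projection $p_1\in[P,I]$ and a non-zero
class $c\in\tilde H^k(p_1\Phi)$. By (T1) and Zorn's lemma, there is a
minimal projection $p\in[P,p_1]$ such that the restriction of $c$ to
$p\Phi$, which we again denote by $c$, is non-zero. Since $P\Phi$ is a
point, $p\neq P$.

Every $h\in[P,p]$ maps $p\Phi$ into itself, and
$$|\ip{hs\xi}{\eta}-\ip{h's\xi}{\eta}|\leq\|\xi\|\,\|(h-h')\eta\|.$$
By (T4), $h^*c$ is a locally constant function of $h$ in the strong
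topology. So, if $h$ is close enough to $p$, then $h^*c=c$. Following
the path $h^\lambda$, $1\leq\lambda\leq\infty$, we get
$(h^\infty)^*c=c$. Thus $c$ does not vanish on $h^\infty\Phi$. By
minimality $h^\infty=p$, and hence $h=p$. We have shown that $p$ is
isolated in $[P,p]$. By Corollary \ref{c_rel}, $p=P_{G\vee g}$ for
some $g$.

We claim that $p(s)\neq p$ for all $s\in p\Phi$. Otherwise
$\delta_g\notin N(s)$, so $\ip{s\xi}{\delta_g\otimes\eta}\neq 0$ for
some $\xi$ and $\eta$. Since $ps=s$, we may replace $\eta$ by $p\eta$,
and then assume by approximation that $\eta\in\ran P_{g\vee g'}$ for
some $g'\in G$. Choose $\xi'$ with $s[\xi',\delta_{g'}]\neq 0$. Then
$s$ does not vanish on
$[\xi\otimes\xi',\delta_g\otimes\eta\otimes\delta_{g'}]$, which
belongs to $I_{g\vee g'}$ by Lemma \ref{l_part} (i). Thus
$g\vee g'\in G$ and $p=P$, a contradiction.

Let $\Omega=[P,p]\setminus\{p\}$. This set is closed. If $h\in\Omega$
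then $h^\lambda\in\Omega$ for $0<\lambda\leq 1$, so $h^0\in\Omega$ and
$[P,h^0]\subseteq\Omega$. By the claim, (\ref{dom}) and Lemma
\ref{l_reg}, the sets $q\Phi$, for the projections $q\in\Omega$, form
a regular cover of $p\Phi$. They have no reduced cohomology in degrees
less than $k$, and $c$ vanishes on each of them by the minimality of
$p$. Lemma \ref{l_glue} gives $c=0$. This contradiction proves the
first statement.

The set $\Phi\cap\Sigma^J$ is the union of the sets $q\Phi$ over the
projections $q$ in $\{h\in[P,I]:hJ=0\}$. The second statement thus
follows from the first, together with Lemmas \ref{l_reg} and
\ref{l_glue}. \prend

\begin{proposition}\label{p_ind}
For all $n\geq 1$, all ultrafilters $\omega$ on $X_n$ and all ideals
$J$ over $\omega$, we have $\check H^k(\Sigma,\Sigma^J)=0$ for
$k\geq 1$.
\end{proposition}
\proof If $n=1$ then $\Sigma$ is a point. Let $n\geq 2$, and assume
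that the statement holds for any $n-1$ sets. Let $U_g$ be the space of
the non-zero restrictions $s|_{I_g}$, $s\in\Sigma$. We first show that
\begin{equation}\label{strata}
\check H^k_c(U_g)=0,\qquad k\geq 1.
\end{equation}

The map $s\mapsto j_g^*s$ takes $\Sigma$ onto the corresponding space
for $\fM(X_1,\dots,X_{n-1},B)$ and $g(\omega)$, and
$s[\xi,\delta_g]=(j_g^*s)[\xi,\delta]$, where $\delta(b)=e_b$. We may
therefore assume that $g$ is the identity map of $Y$. Merging the last
two variables, we regard $\fM$ as a subalgebra of
$$\fM'=\fM(X_1,\dots,X_{n-2},X_{n-1}\times Y).$$
Call a field $\beta$ on $X_{n-1}\times Y$ a Bessel field if
$\sup_x\|\sum_y\beta(x,y)\beta(x,y)^*\|<\infty$. Equivalently,
$\beta(x,y)=a(x)^*e_y$ for a bounded operator valued function $a$.
Hence the set $\cl I$ of all functions $[\xi,\delta]\in\fM$ coincides
with the set of the elements $[\xi',\beta]$ of $\fM'$ with $\beta$ a
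Bessel field. The Bessel fields form linear spaces which are stable
under constant operators and under tensoring with arbitrary fields. In
particular, $\cl I$ is an ideal of the algebra $\fM'$.

Let $\Sigma'$ be the set of the characters of $\fM'$ which restrict to
$\omega$ on $\ell^\infty(Y)$, and let $\Sigma'_0$ consist of those
vanishing on $\cl I$. An element $s\in\Sigma$ with $s(\psi)\neq 0$ for
some $\psi\in\cl I$ has a unique extension to a character of $\fM'$,
namely $\nph\mapsto s(\nph\psi)/s(\psi)$. So restriction to $\cl I$ is
a homeomorphism from $\Sigma'\setminus\Sigma'_0$ onto $U_g$. Now map
$\Sigma'$ to the totally disconnected space of the ultrafilters on
$X_{n-1}\times Y$. A non-empty fibre is the space of all characters of
$\fM'$ lying over an ultrafilter $\omega'$. Its intersection with
$\Sigma'_0$ consists of the characters whose range is orthogonal to
the closure of the Bessel fields, which is an ideal over $\omega'$.
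The inductive assumption, (T5) and (T3) give (\ref{strata}).

By Proposition \ref{p_fibre}, (T2) and the five lemma,
$\check H^k(\Sigma,\Sigma^J)=\check H^k(Z,Z^J)$, where
$Z^J=\pi(\Sigma^J)$. Let $\cl F$ be a finite subsemilattice of $\cl G$
containing the constant partition, and let $Z_{\cl F}$ and
$Z^J_{\cl F}$ be the images of $\Sigma$ and $\Sigma^J$ under
$s\mapsto(s|_{I_g})_{g\in\cl F}$. The pair $(Z,Z^J)$ is the inverse
limit of the pairs $(Z_{\cl F},Z^J_{\cl F})$. By (T1), it suffices to
prove that the latter have no cohomology in positive degrees.

For $g\in\cl F$, let $W_g\subseteq Z_{\cl F}$ be the image of the set
of those $s$ for which $g$ is the largest element of
$G(s)\cap\cl F$. The sets $W_g$ partition $Z_{\cl F}$. We claim that
the $g$-th coordinate is a homeomorphism from $W_g$ onto $U_g$. It is
surjective because $P_gs$ agrees with $s$ on $I_g$ and, by Lemma
\ref{l_part}, vanishes on $I_{g'}$ unless $g'\leq g$. On $W_g$, the
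coordinates with $g'\leq g$ are continuous functions of the $g$-th one
by (\ref{ratio}), and the remaining coordinates are zero. This proves
the claim.

Moreover, $Z^J_{\cl F}$ is the union of the sets $W_g$ with $P_gJ=0$.
Indeed, if $s\in\Sigma^J$ and $g\in G(s)$, then $P_gJ=0$ by
(\ref{dom}). Conversely, every point of $W_g$ is the image of a
character $P_gs$, which lies in $\Sigma^J$ if $P_gJ=0$.

If $\cl D\subseteq\cl F$ is a lower set then
$\bigcup_{g\in\cl D}W_g$ is closed, being defined by the vanishing of
the coordinates outside $\cl D$. Starting from the lower set
$\{g\in\cl F:P_gJ=0\}$ and adding one element at a time, we obtain a
finite chain of closed sets from $Z^J_{\cl F}$ to $Z_{\cl F}$ whose
successive differences are homeomorphic to spaces $U_g$. Now (T3),
(\ref{strata}) and the exact sequence of a triple show that
$\check H^k(Z_{\cl F},Z^J_{\cl F})=0$ for $k\geq 1$. \prend

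\begin{theorem}\label{th_coh}
Let $X_1,\dots,X_n$ be non-empty sets and $\Delta$ be the maximal
ideal space of $\fM(X_1,\dots,X_n)$. Then
$\check H^k(\Delta;\bb Z)=0$ for all $k\geq 1$.
\end{theorem}
\proof Proposition \ref{p_ind}, with $J$ the ideal of all fields, and
(T5) show that $\check H^k(\Delta)=0$ for $k\geq 1$, with coefficients
in $\bb Q$ or in any $\bb Z/\ell\bb Z$. Since $\Delta$ is compact,
$\check H^k(\Delta;\bb Z)\otimes\bb Q=\check H^k(\Delta;\bb Q)$, so
$\check H^k(\Delta;\bb Z)$ is a torsion group. In the exact sequence
$$\check H^{k-1}(\Delta;\bb Z)\to\check H^{k-1}(\Delta;\bb Z/\ell\bb Z)
\to\check H^k(\Delta;\bb Z)\stackrel{\ell}{\longrightarrow}\check H^k(\Delta;\bb Z)$$
the first map is surjective: for $k=1$ because locally constant
functions can be lifted, and for $k\geq 2$ because its target is zero.
Hence $\check H^k(\Delta;\bb Z)$ is also torsion free. \prend

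\section{Invertible multipliers}\label{s_inv}

In this section we pass to measure spaces and draw the consequences
for logarithms. Let $(X_i,\mu_i)$, $i=1,\dots,n$, be standard
$\sigma$-finite measure spaces, and let $\fS$ be the algebra of Schur
multipliers relative to them. By \cite[Theorem 3.4]{jtt} and the
remark following it, $\fS$ is isometrically the extended Haagerup
tensor product of the algebras $L^\infty(X_i)$.

\begin{theorem}\label{th_meas}
There are sets $\Omega_1,\dots,\Omega_n$ and contractive unital
homomorphisms
$\iota:\fS\to\fM(\Omega_1,\dots,\Omega_n)$ and
$\kappa:\fM(\Omega_1,\dots,\Omega_n)\to\fS$ such that
$\kappa\circ\iota$ is the identity. Consequently,
$\check H^k(\Delta(\fS);\bb Z)=0$ for all $k\geq 1$.
\end{theorem}
\proof Write $L^\infty(X_i)=C(\Omega_i)$, where $\Omega_i$ is compact
and extremally disconnected, and let
$\iota_i:C(\Omega_i)\to\ell^\infty(\Omega_i)$ be the inclusion. By
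Gleason's theorem \cite{gleason}, every continuous surjection from a
compact space onto $\Omega_i$ has a continuous section. Hence
$\iota_i$ has a left inverse $\kappa_i$ which is a unital
$*$-homomorphism.

Complete contractions on the factors induce a contraction between
extended Haagerup tensor products, obtained by applying them entrywise
to the matrices $a_i$ in (\ref{fact}) \cite[Section 5]{er}. Let
$\iota$ and $\kappa$ be induced by the maps $\iota_i$ and $\kappa_i$.
The product of two elements is represented by the Kronecker products
of their matrices, whose entries are products of entries. Thus $\iota$
and $\kappa$ are homomorphisms, and $\kappa\circ\iota$ is the
identity. It follows that $\Delta(\fS)$ is a retract of the maximal
ideal space of $\fM(\Omega_1,\dots,\Omega_n)$, and Theorem
\ref{th_coh} applies. \prend

\begin{theorem}\label{th_log}
For every $n$ and $M\geq 1$ there is a constant $C(n,M)$ with the
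following property. Let $\nph$ be an invertible element of $\fS$, or
of $\fM(X_1,\dots,X_n)$ for arbitrary sets $X_i$, such that
$\|\nph\|\leq M$ and $\|1/\nph\|\leq M$. Then $\nph=e^\psi$ for an
element $\psi$ of the same algebra with $\|\psi\|\leq C(n,M)$. In
particular, $\log|\nph|$ belongs to this algebra and has norm at most
$C(n,M)$.
\end{theorem}
\proof By the Arens--Royden theorem \cite{arens,royden}, the group of
invertible elements of a commutative unital Banach algebra $\cl A$,
modulo the exponentials, is isomorphic to
$\check H^1(\Delta(\cl A);\bb Z)$. By Theorem \ref{th_coh}, every
invertible element of an algebra $\fM(X_1,\dots,X_n)$ is therefore an
exponential.

Suppose that there is no uniform bound for these algebras. Then there
are $\nph_l\in\fM(X_1^l,\dots,X_n^l)$, $l\in\bb N$, with
$\|\nph_l^{\pm1}\|\leq M$, such that every logarithm of $\nph_l$ has
norm greater than $l$. Let $X_i$ be the disjoint union of the sets
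$X_i^l$. Let $\nph$ equal $\nph_l$ on $X_1^l\times\dots\times X_n^l$
for each $l$, and equal $1$ elsewhere. Taking direct sums of
factorisations of the functions $\nph_l^{\pm1}-1$, we see that
$\nph^{\pm1}-1\in\fM(X_1,\dots,X_n)$. Hence $\nph=e^\psi$ for some
$\psi$ in this algebra. The restrictions of $\psi$ are logarithms of
the functions $\nph_l$ of norm at most $\|\psi\|$, a contradiction.

If $\nph\in\fS$, write $\iota(\nph)=e^\psi$ with
$\|\psi\|\leq C(n,M)$; then $\nph=e^{\kappa(\psi)}$. Finally,
$\log|\nph|$ is the real part of any logarithm of $\nph$. \prend

For $n=2$, the Schur multipliers are the weak* continuous bimodule
maps over the multiplication algebras (see \cite{smith,kp}), and the
inverse of a bijective map of this kind is again of this kind. Theorem
\ref{th_log} thus has the following operator form.

\begin{corollary}
Let $\cl D_1$ and $\cl D_2$ be maximal abelian selfadjoint algebras on
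separable Hilbert spaces $H_1$ and $H_2$. Every bijective weak*
continuous $\cl D_2,\cl D_1$-bimodule map on $\cl B(H_1,H_2)$ lies on
a norm continuous one-parameter group of such maps.
\end{corollary}

Let $\Gamma$ be a locally compact group and $n\geq 2$. Let
$M_n(\Gamma)$ be the Banach algebra of the continuous functions $u$ on
$\Gamma$ for which $(x_1,\dots,x_n)\mapsto u(x_n\cdots x_1)$ belongs
to $\fM(\Gamma,\dots,\Gamma)$, with the norm of that function
\cite{pisier}. The algebra $M_2(\Gamma)$ consists of the Herz--Schur
multipliers, that is, of the completely bounded multipliers of the
Fourier algebra \cite{bf}. The last assertion of Theorem \ref{th_log}
gives a polar decomposition in these algebras, with no amenability
assumption.

\begin{corollary}
If $u$ and $1/u$ belong to $M_n(\Gamma)$ and have norm at most $M$,
then $\log|u|\in M_n(\Gamma)$, with norm at most $C(n,M)$. Hence
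$u/|u|$ and all complex powers of $|u|$ are invertible elements of
$M_n(\Gamma)$.
\end{corollary}

The modulus cannot be omitted here. The function $u(x)=(x-i)/(x+i)$ is
invertible in $M_2(\bb R)$, which is the Fourier--Stieltjes algebra of
$\bb R$, and has no logarithm in it \cite{taylorbook}. By Theorem
\ref{th_log}, the Schur multiplier $u(x-y)$ does have a logarithm. The
obstructions found by Taylor therefore disappear once the logarithm is
not required to be translation invariant.

The constant $C(n,M)$ is obtained by compactness, and the proof gives
no estimate for it. We do not know its order of growth in $M$, even
for $n=2$, or whether it can be chosen independently of $n$.

\end{document}
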